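\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Packing Dominos by Cutting Along Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polyomino, possibly with holes, given by the binary coordinates of its $n$ corners.
Aamand, Abrahamsen, Ahle, \& Rasmussen proved that a maximum packing of $2\times1$ dominos in $P$ can be found in $O(n^3\polylog n)$ time.
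We give a short and elementary proof of their theorem.
The algorithm cuts $P$ along at most $4n$ diagonal lines and computes one maximum flow, of value at most $n$, between the $O(n^2)$ resulting pieces.
With plain augmenting paths it takes $O(n^3)$ time.
With the planar flow algorithm on which the earlier bound depends, it takes $O(n^2\log^3 n)$ time.
We also give a short proof of the other result of the same authors, that tileability by $k\times k$ squares can be decided in $O(n\log n)$ time.
\end{abstract}

\section{Introduction}

Here is a lazy way to put dominos on a board made of unit cells.
Divide the plane into $2\times2$ blocks and fill each block separately.
Unless the center of a block is a corner of the board, the board contains none of its cells, two adjacent ones, or all four, and nothing is wasted.
However large the board is, we thus lose at most two cells per corner.
How many of these losses can be avoided?

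Berman, Leighton, \& Snyder~\cite{BLS} observed that packing dominos in a polyomino $P$ is a bipartite matching problem, so it can be solved in time polynomial in the area.
When $P$ has no holes, Thurston's height functions~\cite{Thurston} decide tileability in time nearly linear in the area, and Pak, Sheffer, \& Tassy~\cite{PST} replaced the area by the perimeter.
Both quantities can be exponential in the input size when $P$ is given by its $n$ corners.

The first polynomial time algorithm for that representation is due to Aamand, Abrahamsen, Ahle, \& Rasmussen~\cite{AAAR}, and it runs in $O(n^3\polylog n)$ time.
They round $P$ to even coordinates, eliminate the holes by carving shortest channels, discard the deep interior, and contract the long corridors that remain.
One rerouting argument justifies the discarding and another the contraction.
A geometric analysis of the channels and corridors then shows that $O(n^3)$ cells survive, and these are matched by the planar flow algorithm of Borradaile, Klein, Mozes, Nussbaum, \& Wulff-Nilsen~\cite{BKMNW}.
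The same paper has an $O(n^4\polylog n)$ algorithm which is easier to state, but whose analysis needs both rerouting arguments.
We know of no other proof that the problem is polynomial.

\paragraph{Our contribution.}
We prove the theorem of~\cite{AAAR} without any of these constructions, and the running time improves as a by-product.\footnote{As in~\cite{AAAR}, an arithmetic operation on coordinates takes constant time. Apart from computing the area of $P$, the domino algorithm only adds, subtracts, compares, and halves. A query also makes $O(1)$ multiplications and divisions, and the algorithm for squares reduces coordinates modulo $k$.}

\begin{theorem}\label{thm:main}
Let $P$ be a polyomino with $n$ corners, possibly with holes.
The maximum number of dominos that can be packed in $P$, and hence whether dominos tile $P$, can be determined in $O(n^3)$ time using augmenting paths, and in $O(n^2\log^3n)$ time using the algorithm of~\cite{BKMNW}.
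In the same time one obtains a description of size $O(n^2)$ of a maximum packing, from which the domino covering a given cell, if any, can be found in $O(\log n)$ time.
\end{theorem}

The correctness proof rests on four short lemmas, and the only outside fact it uses is that a network with integral capacities has an integral maximum flow.
For completeness we also reprove the second result of~\cite{AAAR}.
Table~\ref{tab:results} compares the bounds.

\begin{theorem}\label{thm:squares}
Given $k\geq1$ and a polyomino $P$ with $n$ corners, one can decide in $O(n\log n)$ time whether $k\times k$ squares tile $P$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & Aamand et al.~\cite{AAAR} & This paper\\ \hline
Dominos: size of the reduced instance & $O(n^3)$ & $O(n^2)$\\
Dominos: packing and tiling & $O(n^3\polylog n)$ & $O(n^2\log^3n)$\\
Squares: tiling & $O(n\log n)$ & $O(n\log n)$
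\end{tabular}
\caption{Earlier and new bounds for a polyomino with $n$ corners.}
\label{tab:results}
\end{table}

\paragraph{Further related work.}
Our ingredients are classical.
Lemma~\ref{lem:orient} is a version for packings of the correspondence between domino tilings and the six-vertex model, found by Elkies, Kuperberg, Larsen, \& Propp~\cite{EKLP} and studied for general domains by Ferrari \& Spohn~\cite{FS}.
Orientations with prescribed degrees go back to Hakimi~\cite{Hakimi}.
Lemma~\ref{lem:balance} uses a height function in the sense of Thurston~\cite{Thurston}, and the idea of producing one by rounding a real Lipschitz function appears in the work of Cohn, Kenyon, \& Propp~\cite{CKP}.
Closest to our decomposition is that of Pak, Sheffer, \& Tassy~\cite{PST}, who keep heights only at the vertices of a subdivision into triangles and tilted squares, of size proportional to the perimeter.
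Our cut lines are a tilted form of the Hanan grid~\cite{Hanan}.
Encoding tilings by polynomials, as we do for squares, is also a known method; see Barnes~\cite{Barnes}.

\subsection{Our techniques}

\paragraph{Tiling with squares.}
Dividing the generating function of $P$ by that of the tile gives the only candidate for a tiling.
Its coefficients are sums of signs attached to the corners, and a sweep checks that none is negative.

\paragraph{Packing dominos.}
We regard each cell as an \emph{edge} of a graph, drawn along one of its diagonals.
Packings then become orientations, and the uncovered cells are counted by the deviations from prescribed out-degrees.
At every point other than a corner, even on the boundary of $P$, the prescription just says that the in-degree equals the out-degree.
Improving the lazy packing is therefore a flow problem between the corners.

Diagonal lines through or next to the corners cut $P$ into pieces, each of which is a single node or convex.
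A convex piece is never a bottleneck: if as many edges enter it as leave it, then linear interpolation balances all of its nodes at once.
So each piece can be contracted to one vertex.
Holes and narrow corridors need no separate treatment.

\section{Preliminaries}

A \emph{cell} is a square $[i,i+1]\times[j,j+1]$ with $i,j\in\Z$; it is \emph{black} if $i+j$ is even and \emph{white} otherwise.
A \emph{polyomino} $P$ is a finite union of cells.
The \emph{cells at} a point $p\in\Z^2$ are the cells of $P$ having $p$ as a vertex.
We call $p$ a \emph{corner} if there is one cell at $p$, or three, or two diagonally opposite ones.
Thus
\begin{equation}\label{eq:corner}
\text{there are equally many black and white cells at $p$, unless $p$ is a corner.}
\end{equation}
The input lists the corners in cyclic order along each boundary curve of $P$.
The segments between consecutive corners are the \emph{boundary segments}.

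A point $(x,y)\in\Z^2$ is \emph{even} or \emph{odd} according to the parity of $x+y$.
Each cell has an \emph{even diagonal}, joining its two even vertices, and an \emph{odd diagonal}.
The odd diagonals make up the \emph{odd lines} $x\pm y=a$, where $a$ is an odd integer.
The \emph{diamond} of an even point $p$ is the open square $\{z:\|z-p\|_1<1\}$.
Its sides lie on four odd lines, no odd line meets it, and $p$ is its only point in $\Z^2$.

Tiles are axis-parallel, and dominos may be horizontal or vertical.
We may assume that tiles have integral coordinates.
Indeed, rounding all coordinates down preserves their shapes and, being monotone, creates no overlap between two tiles or between a tile and a cell outside $P$.

\section{Tiling with squares}

This section proves Theorem~\ref{thm:squares} and is not used later.

\paragraph{A criterion.}
Translate $P$ into the first quadrant, and let $F$ be the sum of $X^iY^j$ over the lower left vertices $(i,j)$ of its cells.
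Let $s(i,j)$ be the coefficient of $X^iY^j$ in $(1-X)(1-Y)F$.
By~\eqref{eq:corner}, it vanishes except at the corners.
Explicitly, a vertical boundary segment with $P$ on its right contributes $1$ at its lower end and $-1$ at its upper end, and the signs are reversed if $P$ is on its left.
Put $U=\sum_{0\leq a,b<k}X^aY^b$.
The equation $TU=F$ has a unique solution in formal power series, namely
\[
T=\frac{(1-X)(1-Y)F}{(1-X^k)(1-Y^k)},\qquad\text{with coefficients}\qquad t(i,j)=\sum_{a,b\geq0}s(i-ak,j-bk).
\]
We claim that $P$ is tileable if and only if all $t(i,j)\geq0$.
The lower left vertices of the squares in a tiling give a solution with coefficients $0$ and $1$, which must be $T$.
Conversely, if all $t(i,j)\geq0$, place $t(i,j)$ squares with lower left vertex $(i,j)$.
The equation $TU=F$ says that each cell of $P$ is covered once and no other cell is covered.

\paragraph{Sweep and running time.}
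Group the corners by their coordinates modulo $k$.
Then $t(i,j)$ is the sum of $s$ over the corners $(i',j')$ in the group of $(i,j)$ with $i'\leq i$ and $j'\leq j$.
For each group, build a balanced binary tree whose leaves are its $y$-coordinates in order, initially with weight $0$.
Each tree node stores the sum and the minimum prefix sum of the weights below it.
Go through the corners from left to right, adding each value $s(i,j)$ to leaf $j$ in $O(\log n)$ time.
After the last corner with a given $x$-coordinate, reject if the minimum at the root is negative.
This tests the criterion in $O(n\log n)$ time in total.

\section{Packing dominos}

The usual graph for this problem has a vertex for each cell.
We use one with an edge for each cell; see Figure~\ref{fig:main} (left).

\begin{definition}
The \emph{diagonal graph} $D$ has the even points of $P$ as \emph{nodes} and the even diagonals of the cells of $P$ as \emph{edges}.
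Let $W(p)$ be the number of white cells at $p$.
In an orientation of $D$, the \emph{excess} of a node $p$ with out-degree $\outd(p)$ is
\[
e(p)=\outd(p)-W(p).
\]
The excess $e(A)$ of a set $A$ is the sum of the excesses of the nodes in $A$.
The \emph{cost} of the orientation is $\sum_p|e(p)|$.
\end{definition}

If $p$ is not a corner, then $W(p)$ is half the degree of $p$ by~\eqref{eq:corner}, so
\begin{equation}\label{eq:flat}
e(p)=\tfrac12\bigl(\outd(p)-\ind(p)\bigr).
\end{equation}
Define the \emph{owner} of a black cell to be the tail of its edge, and the owner of a white cell to be the head.
Choosing an orientation is the same as choosing, for each cell, one of its two even vertices as owner.
If $p$ owns $b(p)$ black and $w(p)$ white cells, then $\outd(p)=b(p)+W(p)-w(p)$, so
\begin{equation}\label{eq:own}
e(p)=b(p)-w(p).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
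\foreach \x/\y in {0/0,2/0,1/1} {\fill[black!15] (\x,\y) rectangle (\x+1,\y+1);}
\draw[black!40] (0,0) grid (3,2);
\draw[black!40] (3,0) rectangle (4,1);
\draw[very thick] (0,0) rectangle (1,2);
\draw[very thick] (1,0) rectangle (3,1);
\draw[very thick] (1,1) rectangle (3,2);
\foreach \x/\y/\xx/\yy in {1/1/0/0,2/0/3/1,2/2/1/1,0/2/1/1,1/1/2/0,3/1/2/2,3/1/4/0}
  {\draw[->,>=stealth,thick,blue,shorten >=5pt,shorten <=5pt] (\x,\y) -- (\xx,\yy);}
\foreach \x/\y in {0/0,2/0,4/0,1/1,3/1,0/2,2/2} {\fill (\x,\y) circle (.06);}
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=.34]
\begin{scope}
\clip (0,0) -- (15,0) -- (15,6) -- (8,6) -- (8,11) -- (0,11) -- cycle;
\fill[red!35] (1,0) -- (0,1) -- (-1,0) -- (0,-1) -- cycle;
\fill[red!35] (9,6) -- (8,7) -- (7,6) -- (8,5) -- cycle;
\draw[black!15] (0,0) grid (15,11);
\foreach \x in {1,11,13,15,19} {\draw[red!70!black] (\x,0) -- (\x-11,11);}
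\foreach \x in {-3,-1,1,3,9} {\draw[red!70!black] (\x,0) -- (\x+11,11);}
\end{scope}
\draw[thick] (0,0) -- (15,0) -- (15,6) -- (8,6) -- (8,11) -- (0,11) -- cycle;
\fill (0,0) circle (.2);
\fill (8,6) circle (.2);
\end{tikzpicture}
\caption{Left: Three dominos and a corresponding orientation of $D$. The rightmost node has excess $-1$ and all others have excess $0$.
Right: The pieces of a polyomino with two even and four odd corners. The two corner pieces are shaded.}
\label{fig:main}
\end{figure}

\subsection{The algorithm}\label{sec:algo}

\paragraph{Step 1: Cut $P$ into pieces.}
For each odd corner, draw the two odd lines through it.
For each even corner, draw the four odd lines bounding its diamond.
These are the \emph{cut lines}, and the connected components of $P$ minus the cut lines are the \emph{pieces}; see Figure~\ref{fig:main} (right).
The piece containing an even corner is the part of $P$ in its diamond, so it has no other node.
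We call it a \emph{corner piece}.
All other pieces are \emph{plain}, and they contain no corners.

Split the cut lines at the points where they meet each other or $\partial P$.
The resulting segments that lie in $P$ are the \emph{gates}.
A gate is a union of odd diagonals and has one piece on each side.
An edge of $D$ joins two different pieces exactly when it crosses a gate between them.

\paragraph{Step 2: Start from the lazy orientation.}
Let $\omega_0$ be the orientation in which each cell is owned by its vertex in $(2\Z)^2$, and let $e_0$ denote its excesses.
Each node owns all the cells at it or none.
By~\eqref{eq:corner} and~\eqref{eq:own}, $e_0$ vanishes except at even corners, where $|e_0|\leq2$.
Hence plain pieces have excess $0$, and the sum $c_0=\sum_K|e_0(K)|$ over all pieces is at most $2n$.

\paragraph{Step 3: Compute a maximum flow.}
Form a network $N$ with one vertex for each piece.
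Across each gate put two opposite arcs.
The capacity of each is the number of edges that cross the gate in its direction in $\omega_0$.
If $e_0(K)>0$, add a new source with an arc to $K$ of capacity $e_0(K)$.
If $e_0(K)<0$, add a new sink with an arc from $K$ of capacity $-e_0(K)$.
Compute an integral maximum flow $f$ from the sources to the sinks, let $|f|$ be its value, and output
\[
\frac{\area(P)-c_0}{2}+|f|.
\]

\subsection{Structural results on orientations and pieces}

We first relate packings to orientations.

\begin{lemma}\label{lem:orient}
The number of cells left uncovered by a maximum domino packing of $P$ is the minimum cost of an orientation of $D$.
\end{lemma}

\begin{proof}
Consider a packing.
The common side of the two cells of a domino has one even endpoint; let it own both cells.
Choose the owners of uncovered cells arbitrarily.
By~\eqref{eq:own}, $|e(p)|$ is at most the number of uncovered cells owned by $p$, so the cost is at most the number of uncovered cells.

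Conversely, consider an orientation.
Any black cell and any white cell at the same node share a side.
So the cells owned by $p$ can be paired into $\min\{b(p),w(p)\}$ dominos, with $|e(p)|$ cells left over.
\end{proof}

The remaining lemmas show that nothing is lost by treating a plain piece as a single vertex.

\begin{lemma}\label{lem:shape}
The closure of a plain piece is a convex polygon whose vertices are odd points.
Each side is either a gate or a part of a boundary segment, which we call a \emph{wall}.
\end{lemma}

\begin{proof}
The piece lies in one of the open convex regions into which the cut lines divide the plane, and this region contains no corner.
The boundary segments that meet the region therefore cross it completely and do not meet each other inside it.
They divide it into convex parts, alternately inside and outside $P$, and the piece is one of these.
Each of its vertices is a point where a cut line meets another cut line or a boundary segment, and such a point is odd.

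Consider the relative interior of a side that lies on a cut line.
No other cut line meets it, as that line would enter the region.
It thus contains no corner, since a corner on one cut line is odd and lies on two.
It contains no other point of $\partial P$ either, since a diagonal line leaves $P$ at such a point.
Hence the side is a gate.
\end{proof}

In the next lemma we use the coordinates $u=(x+y)/2$ and $v=(y-x)/2$, and the words horizontal, vertical, and length refer to them.
Gates are then horizontal or vertical, walls have slope $\pm1$, and a diagonal of a cell has length $1$.

\begin{lemma}\label{lem:extend}
Let $Q$ be the closure of a plain piece.
Let $h\colon\partial Q\to\R$ be constant on each wall, and affine and $1$-Lipschitz on each gate.
Extend $h$ to $Q$ by linear interpolation along vertical chords.
Then $h$ is $1$-Lipschitz on every vertical and every horizontal segment in $Q$.
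\end{lemma}

\begin{proof}
Write $Q=\{(u,v):u_0\leq u\leq u_1,\ \beta(u)\leq v\leq\tau(u)\}$, where $\beta$ is convex, $\tau$ is concave, and both have slopes in $\{-1,0,1\}$.
Put
\[
\ell(u)=\tau(u)-\beta(u),\qquad g(u)=h(u,\tau(u))-h(u,\beta(u)).
\]

For vertical segments we must show that $|g|\leq\ell$.
This holds at $u_0$ and $u_1$, where the chord is a point or a gate.
Wherever $\ell'\neq0$, one end of the chord moves along a wall, so $|g'|\leq1\leq|\ell'|$.
As $\ell$ is concave, the inequality $|g|\leq\ell$ therefore persists from both $u_0$ and $u_1$ up to the ends of the interval on which $\ell$ is maximal.
On that interval $\tau$ and $\beta$ differ by a constant, so both are convex and concave, and each follows a single side of $Q$.
There $g$ is affine and $\ell$ is constant, so the inequality holds throughout.

For horizontal segments, write $h(u,v)=a(u)+m(u)v$ for $u_0<u<u_1$.
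We have just shown that $|m|\leq1$.
Since $h$ is continuous, it suffices to prove $|\partial_uh|\leq1$ on each vertical chord that contains no vertex of $Q$.
The derivative $\partial_uh=a'(u)+m'(u)v$ is affine in $v$, so we need only check the two ends of the chord.
At an end on a horizontal gate, the bound is our assumption.
At an end on a wall, $h$ is constant in a direction $(1,\pm1)$, so $|\partial_uh|=|m|\leq1$.
\end{proof}

\begin{lemma}\label{lem:balance}
Suppose that every plain piece has excess $0$ in an orientation $\omega$.
Then there is an orientation in which every node of every plain piece has excess $0$, and in which each gate is crossed in each direction by as many edges as in $\omega$.
\end{lemma}

\begin{proof}
Fix a plain piece $K$ with closure $Q$, and write $x(q)$ for the $x$-coordinate of a point $q$.
Walk counterclockwise around $Q$, starting at a vertex $q_0$ with height $h(q_0)=x(q_0)$.
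Along a wall, keep $h$ constant.
Along a gate, let $h$ change linearly, by the number of edges of $\omega$ that leave $K$ through the gate minus the number that enter.
By~\eqref{eq:flat}, the total change is $2e(K)=0$, so $h$ is well defined on $\partial Q$.
Along a gate crossed by $L$ edges, the change is at most $L$ in absolute value, so Lemma~\ref{lem:extend} extends $h$ to $Q$.
Along such a gate, both $h$ and $x$ change by an integer congruent to $L$ modulo $2$.
Along a wall, whose ends are odd points, $x$ changes by an even integer.
Hence $h(q)\equiv x(q)\pmod 2$ at every vertex $q$ of $Q$.

For each odd point $q\in Q$, let
\[
H(q)=\max\{z\in\Z: z\leq h(q),\ z\equiv x(q)\!\!\pmod 2\}.
\]
Then $H=h$ at the vertices of $Q$.
If $qq'$ is an odd diagonal in $Q$, then $H(q)-1$ has the parity of $x(q')$, and it is at most $h(q')$ by Lemma~\ref{lem:extend}.
So $H(q')\geq H(q)-1$.
By symmetry and parity, $H(q')-H(q)=\pm1$.

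For a node $p\in K$ and a cell at $p$, the odd diagonal of the cell lies in $Q$, because no cut line meets the diamond of $p$.
We orient the edge of the cell by the following rule.
\begin{quote}
Traverse the odd diagonal with $p$ on the left.
The edge leaves $p$ if $H$ increases, and enters $p$ if $H$ decreases.
\end{quote}
We do this for all plain pieces.
Edges between two corner pieces keep their directions from $\omega$.

\emph{The rule is consistent.}
The two ends of an edge traverse the odd diagonal in opposite directions, so they agree if they lie in the same piece.
If they lie in different plain pieces, then the two functions $h$ differ by a constant on the common gate.
This constant is an even integer, as one sees at an endpoint of the gate.
The two functions $H$ thus differ by the same constant, and the ends agree again.

\emph{The counts at the gates are preserved.}
The net number of edges now leaving $K$ through a gate is the change of $H$ along it.
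Since $H=h$ at its endpoints, this is the same as in $\omega$.

\emph{Each node $p\in K$ has excess $0$.}
If $p$ is in the interior of $P$, then the odd diagonals of the four cells at $p$ form a cycle.
Otherwise there are two cells at $p$, and their odd diagonals form a path between two odd points of the same wall, at which $H$ has the same value.
In both cases the changes of $H$ sum to $0$.
So $\outd(p)=\ind(p)$, and $e(p)=0$ by~\eqref{eq:flat}.
\end{proof}

\subsection{Correctness of the algorithm}\label{sec:correct}

By Lemma~\ref{lem:orient}, we must show that the minimum cost of an orientation is $c_0-2|f|$.
For each arc $\alpha$ across a gate, reverse $f(\alpha)$ of the edges of $\omega_0$ counted by its capacity.
Call the resulting orientation $\omega_1$ and its excesses $e_1$.
Reversing an edge moves one unit of excess from its old tail to its old head.
By flow conservation, $e_1(K)$ is therefore the unused capacity of the source arc of $K$, or minus the unused capacity of its sink arc, or $0$ if $K$ has neither.
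In particular,
\[
\sum_K|e_1(K)|=c_0-2|f|,
\]
and all plain pieces have excess $0$.

\paragraph{The cost is attained.}
Apply Lemma~\ref{lem:balance} to $\omega_1$, and call the result $\omega_2$.
The node of a corner piece $K$ still has excess $e_1(K)$, as all its edges cross gates.
Every other node has excess $0$.
So $\omega_2$ has cost $c_0-2|f|$.

\paragraph{No orientation is cheaper.}
If an edge of $\omega_1$ goes from a piece $K$ to another piece $K'$, then either an arc from $K$ to $K'$ has unused capacity or an arc from $K'$ to $K$ carries flow.
Let $A$ be the union of the pieces that can be reached in zero or more such steps from a piece with $e_1>0$, and let $B$ be the union of the other pieces.
As $f$ has no augmenting path, all pieces in $A$ have $e_1\geq0$, and by definition all pieces in $B$ have $e_1\leq0$.
In $\omega_1$, every edge between $A$ and $B$ points into $A$.
So $\omega_1$ minimizes the sum of the out-degrees in $A$ and maximizes the sum in $B$.
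The excesses $e$ of an arbitrary orientation thus satisfy
\[
\sum_p|e(p)|\;\geq\;e(A)-e(B)\;\geq\;e_1(A)-e_1(B)\;=\;\sum_K|e_1(K)|\;=\;c_0-2|f|.
\]

\subsection{Size of the network and implementation of the steps}

\paragraph{Step 1.}
There are at most $4n$ cut lines and $O(n)$ boundary segments, so there are $O(n^2)$ intersection points, gates, and pieces.
We compute all intersections and sort them along each line and segment.
Walking along each cut line, we record where it enters and leaves $P$, which gives the gates.
We then trace the faces of the plane graph formed by the gates and $\partial P$.
The faces inside $P$ are the pieces, except that two triangles meeting at an even corner count as one piece.
This takes $O(n^2\log n)$ time.

\paragraph{Step 2.}
The graph $D$ is never built.
The excess of a corner is read off from the cells at it.
Consecutive cells along a gate have the same color, and in $\omega_0$ their owners lie on opposite sides of the gate.
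The edges across a gate therefore alternate in direction.
If there are $L$ of them, the two capacities are $\lceil L/2\rceil$ and $\lfloor L/2\rfloor$, and the first cell tells which is which.

\paragraph{Step 3.}
The network $N$ has size $O(n^2)$, and $|f|\leq c_0/2\leq n$.
So $f$ is found with at most $n$ augmenting paths, in $O(n^3)$ time.
Moreover, $N$ is planar: draw the vertex of each piece inside it, join it to the midpoints of its gates, and attach the sources and sinks as leaves.
In a directed planar network of size $m$ with any number of sources and sinks, the algorithm of~\cite{BKMNW} finds a maximum flow in $O(m\log^3m)$ time, and the flow is integral if the capacities are.
This gives the bound $O(n^2\log^3n)$.
The area of $P$ is computed from the corners in $O(n)$ time.

\paragraph{Describing the packing.}
The flow $f$ gives the number of edges of $\omega_1$ crossing each gate in each direction, and these numbers determine $\omega_2$.
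We store them, together with the heights $h$ at the at most eight vertices of each plain piece and a point location structure for the pieces~\cite{Kirkpatrick}.
This takes $O(n^2)$ space and $O(n^2\log n)$ time.

Given a cell, we locate the pieces on the two sides of its odd diagonal in $O(\log n)$ time.
If one of them is plain, then two evaluations of $H$, each one interpolation and one rounding, give the direction of the edge in $\omega_2$.
Otherwise the odd diagonal is a whole gate, and the direction is stored.
We thus find the owner $p$ of the cell, and in the same way the other cells owned by $p$.
Pairing these cells by a fixed rule, as in Lemma~\ref{lem:orient}, gives the domino that covers the cell or shows that it is uncovered.
By Section~\ref{sec:correct}, the packing so described is maximum.
This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AAAR}
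Anders Aamand, Mikkel Abrahamsen, Thomas D. Ahle, and Peter M. R. Rasmussen.
\newblock Tiling with squares and packing dominos in polynomial time.
\newblock {\em ACM Transactions on Algorithms}, 19(3), 2023. Also in SoCG 2022.
\newblock Our description follows arXiv:2011.10983, version of August 2021.

\bibitem{Barnes}
F. W. Barnes.
\newblock Algebraic theory of brick packing I.
\newblock {\em Discrete Mathematics}, 42:7--26, 1982.

\bibitem{BLS}
Francine Berman, Frank Thomson Leighton, and Lawrence Snyder.
\newblock Optimal tile salvage.
\newblock Technical report, Purdue University, 1982.

\bibitem{BKMNW}
Glencora Borradaile, Philip N. Klein, Shay Mozes, Yahav Nussbaum, and Christian Wulff-Nilsen.
\newblock Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time.
\newblock {\em SIAM Journal on Computing}, 46(4):1280--1303, 2017.

\bibitem{CKP}
Henry Cohn, Richard Kenyon, and James Propp.
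\newblock A variational principle for domino tilings.
\newblock {\em Journal of the American Mathematical Society}, 14(2):297--346, 2001.

\bibitem{EKLP}
Noam Elkies, Greg Kuperberg, Michael Larsen, and James Propp.
\newblock Alternating-sign matrices and domino tilings, Parts I and II.
\newblock {\em Journal of Algebraic Combinatorics}, 1:111--132 and 219--234, 1992.

\bibitem{FS}
Patrik L. Ferrari and Herbert Spohn.
\newblock Domino tilings and the six-vertex model at its free fermion point.
\newblock {\em Journal of Physics A}, 39, 2006. arXiv:cond-mat/0605406.

\bibitem{Hakimi}
S. L. Hakimi.
\newblock On the degrees of the vertices of a directed graph.
\newblock {\em Journal of the Franklin Institute}, 279(4):290--308, 1965.

\bibitem{Hanan}
Maurice Hanan.
\newblock On Steiner's problem with rectilinear distance.
\newblock {\em SIAM Journal on Applied Mathematics}, 14(2):255--265, 1966.

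\bibitem{Kirkpatrick}
David Kirkpatrick.
\newblock Optimal search in planar subdivisions.
\newblock {\em SIAM Journal on Computing}, 12(1):28--35, 1983.

\bibitem{PST}
Igor Pak, Adam Sheffer, and Martin Tassy.
\newblock Fast domino tileability.
\newblock {\em Discrete \& Computational Geometry}, 56(2):377--394, 2016.

\bibitem{Thurston}
William P. Thurston.
\newblock Conway's tiling groups.
\newblock {\em The American Mathematical Monthly}, 97(8):757--773, 1990.

\end{thebibliography}

\end{document}
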